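\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{step}{Step}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The distortion conjecture for starlike mappings]
{A Schwarz-Pick type estimate on the bidisc and the distortion conjecture for starlike mappings of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper settles the conjectured extension of Koebe's distortion theorem to normalized starlike mappings $f$ of the unit polydisc in $\C^n$. We first prove a Schwarz-Pick type estimate on the bidisc, and carry it to every dimension by means of norming functionals and two-dimensional slices. Next, we deduce the sharp inequality $|\det Df(z)|\leq(1+\|z\|)^n/(1-\|z\|)^{3n}$ for all $n$, and find the extremal mappings. Furthermore, we show that the companion inequality $\|Df(z)\|\leq(1+\|z\|)/(1-\|z\|)^3$ is true for $n=2$ and false for every $n\geq3$. Finally, we prove that the infimum of $|\det Df(z)|$ for $\|z\|=r$ equals $\exp\big(-(4(n-1)+o(1))/(1-r)\big)$ as $r\to1$. The estimates hold for all mappings with parametric representation.
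\end{abstract}

\maketitle

\section{Introduction}

We equip $\C^n$ with the norm $\|z\|=\max_j|z_j|$. Its open unit ball is the polydisc $\D^n$, and $\T=\partial\D$. For a holomorphic mapping $f=(f_1,\ldots,f_n)$ of $\D^n$ into $\C^n$, we write $\partial_k=\partial/\partial z_k$ and $Df=(\partial_kf_j)$. The operator norm of this matrix is
$$\|Df(z)\|=\max_{1\leq j\leq n}\sum_{k=1}^n|\partial_kf_j(z)|.$$
We call $f$ \emph{normalized} if $f(0)=0$ and $Df(0)=I$, and \emph{starlike} if it is biholomorphic onto a domain which is starlike with respect to the origin. The normalized starlike mappings form the class $S^*(\D^n)$. It is contained in the class $S^0(\D^n)$ of mappings with parametric representation, which is defined in Section \ref{sec2}.

According to Koebe's distortion theorem, a normalized univalent function $f$ on $\D$ obeys
\begin{equation}\label{koebe}
\frac{1-|z|}{(1+|z|)^3}\leq|f'(z)|\leq\frac{1+|z|}{(1-|z|)^3},\quad z\in\D.
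\end{equation}
The right hand side is $K'(|z|)$, where $K(z)=z/(1-z)^2$ is the Koebe function. The mappings $(z_1e^{cz_2},z_2)$ show that univalence alone gives no such bounds in several variables. In 1933, Cartan \cite{Ca} proposed the convex and the starlike mappings as classes to which the one variable theory might be extended. On the polydisc, the convex case is covered by a theorem of Suffridge \cite{Su}: a normalized convex mapping is a product of convex functions of one variable. For starlike mappings, the sharp growth theorem is known on the Euclidean ball (Barnard, FitzGerald and Gong \cite{BFG}) and on the polydisc, where it reads as follows.

\begin{Thm}[{\cite{Po}; see also \cite{GHK}}]\label{ThA}
If $f\in S^0(\D^n)$, then
$$\frac{\|z\|}{(1+\|z\|)^2}\leq\|f(z)\|\leq\frac{\|z\|}{(1-\|z\|)^2},\quad z\in\D^n.$$
\end{Thm}

The corresponding distortion theorem has remained open. For this problem and the conjectures around it, we refer to the monographs \cite{Go} and \cite[Chapter 7]{GK}, and to \cite{LWL,LL}. On the polydisc, the expected answer is that $(K(z_1),\ldots,K(z_n))$ is extremal.

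\begin{conj}\label{conj}
If $f\in S^*(\D^n)$ and $z\in\D^n$, then
\begin{equation}\label{c-det}
|\det Df(z)|\leq\frac{(1+\|z\|)^n}{(1-\|z\|)^{3n}}
\end{equation}
and
\begin{equation}\label{c-norm}
\|Df(z)\|\leq\frac{1+\|z\|}{(1-\|z\|)^3}.
\end{equation}
\end{conj}

Theorem \ref{ThA} and Cauchy's estimate give the right powers of $1-\|z\|$ here, but not the right constants. Sharp distortion theorems have been found for starlike mappings of special forms, for instance by Pfaltzgraff and Suffridge \cite{PS} and by Liu and Liu \cite{LL}. For the whole class, the closest result known to us is due to Liu, Wang and Lu. It controls the derivative in one direction, which depends on the mapping and on the point.

\begin{Thm}[{cf. \cite{LWL}}]\label{ThB}
If $f\in S^*(\D^n)$ and $z\in\D^n\setminus\{0\}$, then there is a unit vector $\xi$ such that
$$\|Df(z)\xi\|\leq\frac{1+\|z\|}{(1-\|z\|)^3}.$$
\end{Thm}

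The left hand side of \eqref{koebe} raises a further problem.

\begin{ques}\label{ques}
How small can $|\det Df(z)|$ be when $f\in S^*(\D^n)$ and $\|z\|$ is close to $1$?
\end{ques}

Our approach resembles that of Chen and Hamada \cite{CH} to Schwarz-Pick estimates for vector valued pluriharmonic functions. They differentiate a norm by composing with a norming functional, restrict the resulting scalar function to a slice, and apply a sharp scalar Schwarz-Pick lemma on the slice. We apply these three operations to the semigroup $f^{-1}(e^{-t}f)$. Slices which are discs through the origin are a standard tool in Loewner theory (see \cite{BR,GK,Po}), and they lead to Theorems \ref{ThA} and \ref{ThB}. Such a disc, however, does not see the partial derivatives which make up the Jacobian. We therefore slice by the \emph{bidisc} spanned by the given point and a coordinate axis.

Our first task is to find the sharp scalar lemma for this slice (see Theorem \ref{thm-SP}), together with its infinitesimal form in any dimension (see Theorem \ref{thm-M}). Our second task is to integrate it along the Loewner equation. In this way we prove \eqref{c-det} for all $n$ (see Theorem \ref{thm-det}) and \eqref{c-norm} for $n=2$ (see Theorem \ref{thm-two}). We also disprove \eqref{c-norm} for every $n\geq3$ (see Theorem \ref{thm-three}). Both parts of Conjecture \ref{conj} are thus decided in every dimension. Question \ref{ques} is answered in Theorem \ref{thm-low}.

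Section \ref{sec2} contains the definitions and the precise statements. The Schwarz-Pick type lemmas are proved in Section \ref{sec3}, and the distortion theorems in Section \ref{sec4}.

\section{Preliminaries and main results}\label{sec2}

If $|z_j|=\|z\|>0$, then $w\mapsto\overline{z}_jw_j/|z_j|$ is a norming functional at $z$. The \emph{Carath\'eodory class} $\M(\D^n)$ consists of the normalized holomorphic mappings $h:\D^n\to\C^n$ such that
$$\re\frac{h_j(z)}{z_j}\geq0\quad\mbox{whenever }|z_j|=\|z\|>0.$$
A \emph{Herglotz field} is a mapping $h(z,t)$, measurable in $t\geq0$, with $h(\cdot,t)\in\M(\D^n)$ for each $t$. We shall use the following standard facts.

\begin{Thm}[{\cite{Po,Su}; see also \cite{GHK,GK,Sch}}]\label{ThC}
For each Herglotz field $h$ and each $z\in\D^n$, the problem
\begin{equation}\label{ode}
\frac{d}{dt}\varphi_t(z)=-h(\varphi_t(z),t)\quad\mbox{for a.e. }t\geq0,\qquad\varphi_0(z)=z,
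\end{equation}
has a unique locally absolutely continuous solution. Each $\varphi_t$ is an injective holomorphic self-mapping of $\D^n$ with $\varphi_t(0)=0$ and $D\varphi_t(0)=e^{-t}I$, and $e^t\varphi_t$ converges locally uniformly to a normalized biholomorphic mapping $f$ as $t\to\infty$.

If $h$ does not depend on $t$, then $f$ is starlike, $f\circ\varphi_t=e^{-t}f$ and $Df(z)h(z)=f(z)$. Conversely, a normalized locally biholomorphic mapping $f$ is starlike if and only if $h=(Df)^{-1}f\in\M(\D^n)$, and then $f$ is the limit associated with this $h$.
\end{Thm}

By definition, $S^0(\D^n)$ is the set of all the limits $f$ in Theorem \ref{ThC}. Throughout the paper, we put
$$T(r)=r+r^2-r^3,\quad 0<r<1,$$
so that
\begin{equation}\label{T}
T(r)-r^2=r(1-r^2)\quad\mbox{and}\quad1-T(r)=(1-r)(1-r^2).
\end{equation}
For $z\in\D^n$ with $\|z\|=r>0$, we define
$$\Delta_j(z)=T(r)-|z_j|^2\quad\mbox{and}\quad W_j(z)=\frac{r}{\Delta_j(z)}\left(\frac{1+r}{1-r}\right)^2.$$
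Since $r(1-r^2)\leq\Delta_j(z)\leq T(r)$, we have
\begin{equation}\label{W}
W_j(z)\leq\frac{1+r}{(1-r)^3}\quad\mbox{and}\quad\lim_{z\to0}W_j(z)=1.
\end{equation}
Equality holds in the first relation exactly when $|z_j|=r$.

\subsection{The Schwarz-Pick type lemmas}

The scalar estimate on which everything rests compares the derivatives at a point with those at the origin.

\begin{thm}\label{thm-SP}
Let $F$ be a holomorphic function of $\D^2$ into $\D$ with $F(0)=0$.
\begin{enumerate}
\item[(i)] If $0<r<1$, $\|z\|\leq r$ and $\omega_1,\omega_2\in\T$, then
\begin{equation}\label{SP1}
\begin{split}
\sum_{j=1}^2\big(T(r)-|z_j|^2\big)&\re\big(\omega_j\partial_jF(z)\big)\leq T(r)-|F(z)|^2\\
&-r(1-r)^2\Big(1-\re\sum_{j=1}^2\omega_j\partial_jF(0)\Big).
\end{split}
\end{equation}
\item[(ii)] If $\kappa>1$ and $|z_1|\leq|z_2|<1$, then
\begin{equation}\label{SP2}
\begin{split}
1-\re\partial_1F(z)&\leq\kappa\frac{|z_1|^2-|F(z)|^2}{1-|z_1|^2}\\
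&+\left(\frac{\kappa+1}{\kappa-1}+\frac{(\kappa+1)^2}{\kappa}\,\frac{1-|z_1|^2}{1-|z_2|^2}\right)\big(1-\re\partial_1F(0)\big).
\end{split}
\end{equation}
\end{enumerate}
\end{thm}

By slicing, we obtain estimates for the Carath\'eodory class in all dimensions.

\begin{thm}\label{thm-M}
Let $h\in\M(\D^n)$, $\|z\|=r\in(0,1)$ and $j\in\{1,\ldots,n\}$. Then
\begin{equation}\label{M1}
\Delta_j(z)\re\partial_jh_j(z)+2\re\big(\overline{z}_jh_j(z)\big)\geq r(1-r)^2,
\end{equation}
and this is sharp for each $r$. If $n=2$ and $k\neq j$, then
\begin{equation}\label{M2}
\Delta_j(z)\re\partial_jh_j(z)+2\re\big(\overline{z}_jh_j(z)\big)\geq r(1-r)^2+\Delta_k(z)|\partial_kh_j(z)|.
\end{equation}
Moreover, for every $n$ and every $\kappa>1$,
\begin{equation}\label{M3}
\re\partial_jh_j(z)\leq\frac{2\kappa\re\big(\overline{z}_jh_j(z)\big)}{1-|z_j|^2}+\frac{\kappa+1}{\kappa-1}+\frac{(\kappa+1)^2}{\kappa}\,\frac{1-|z_j|^2}{1-r^2}.
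\end{equation}
\end{thm}

\subsection{The distortion theorems}

The first half of Conjecture \ref{conj} holds in a stronger form and for a larger class.

\begin{thm}\label{thm-det}
Let $n\geq1$ and $f\in S^0(\D^n)$. Then, for $z\in\D^n\setminus\{0\}$,
\begin{equation}\label{det}
|\det Df(z)|\leq\prod_{j=1}^nW_j(z)\leq\frac{(1+\|z\|)^n}{(1-\|z\|)^{3n}}.
\end{equation}
A mapping $f\in S^*(\D^n)$ gives equality in \eqref{c-det} at some point $z\neq0$ if and only if there are $\alpha_1,\ldots,\alpha_n\in\T$ such that
\begin{equation}\label{prod}
f(z)=\left(\frac{z_1}{(1-\alpha_1z_1)^2},\ldots,\frac{z_n}{(1-\alpha_nz_n)^2}\right),\quad z\in\D^n.
\end{equation}
\end{thm}

On the bidisc, the bound of Theorem \ref{ThB} is valid in every direction.

\begin{thm}\label{thm-two}
Let $f\in S^0(\D^2)$. Then, for $z\in\D^2\setminus\{0\}$ and $\xi\in\C^2$,
\begin{equation}\label{two}
\|Df(z)\xi\|\leq\max_{j=1,2}W_j(z)|\xi_j|\leq\frac{1+\|z\|}{(1-\|z\|)^3}\|\xi\|.
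\end{equation}
In particular, \eqref{c-norm} holds for $n=2$. It is sharp in $S^*(\D^2)$ at each point.
\end{thm}

The restriction to two variables cannot be removed.

\begin{thm}\label{thm-three}
Let $n\geq3$ and $\zeta=(1,e^{2\pi i/3},e^{4\pi i/3},1,\ldots,1)\in\T^n$. There is $f\in S^*(\D^n)$ such that
\begin{equation}\label{three}
\|Df(r\zeta)\|=1+\frac{22}{5}r+O(r^2)\quad\mbox{as }r\to0^+.
\end{equation}
Hence \eqref{c-norm} fails for this $f$ at $r\zeta$ for all sufficiently small $r>0$. Furthermore, for each $r\in(0,1)$, some mapping in $S^0(\D^n)$ violates \eqref{c-norm} at $r\zeta$.
\end{thm}

Our last result answers Question \ref{ques}.

\begin{thm}\label{thm-low}
Let $n\geq2$, let $\mathcal{F}$ be either $S^*(\D^n)$ or $S^0(\D^n)$, and put
$$m(r)=\inf\{|\det Df(z)|:~f\in\mathcal{F},~\|z\|=r\}.$$
Then
$$\lim_{r\to1^-}(1-r)\log m(r)=-4(n-1).$$
\end{thm}

\begin{rem}
The usual proof of \eqref{koebe} moves a bound for the second coefficient around the disc by automorphisms. In several variables this method applies to linearly invariant families of finite order, and bounds the Jacobian on both sides by powers of $1-\|z\|$ (see \cite[Chapter 10]{GK}). By Theorem \ref{thm-low}, it is not available for $S^*(\D^n)$ when $n\geq2$.

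We do not determine the best bound for $\|Df(z)\|$ when $n\geq3$, nor the value of $m(r)$ for a fixed $r$. The Euclidean ball is not treated here.
\end{rem}

\section{The Schwarz-Pick type lemmas}\label{sec3}

We need the realization theorem of Agler. Its use for estimates of derivatives, including formula \eqref{der} below, is not new; see, for example, Knese \cite{Kn}. Inner products are linear in the first variable.

\begin{Thm}[{\cite{Ag}; see also \cite{BT}}]\label{ThD}
Let $F:\D^2\to\D$ be holomorphic. Then there are a Hilbert space $H=H_1\oplus H_2$, vectors $b,c\in H$ and an operator $S$ on $H$ such that
$$U(\lambda,\eta)=\big(F(0)\lambda+\langle\eta,b\rangle,~\lambda c+S\eta\big)$$
is a unitary operator on $\C\oplus H$ and
$$F(z)=F(0)+\langle Z(I-SZ)^{-1}c,b\rangle,\quad z\in\D^2,$$
where $Z=z_1I_{H_1}\oplus z_2I_{H_2}$.
\end{Thm}

\subsection*{The proof of Theorem \ref{thm-SP}}
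Both inequalities come from one identity.

\begin{step}
We derive the identity.
\end{step}

Apply Theorem \ref{ThD}. Since $F(0)=0$, we have $U(1,0)=(0,c)$ and $U^*(1,0)=(0,b)$. Hence $b$ and $c$ are unit vectors, $Sb=0$ and $S^*c=0$. Fix $z\in\D^2$ and put
$$x=(I-SZ)^{-1}c,\qquad y=(I-S^*Z^*)^{-1}b,\qquad u=x-c,\qquad v=y-b.$$
A subscript $j$ on a vector of $H$ denotes its image under the orthogonal projection $\Pi_j$ onto $H_j$. The vector $u=SZx$ is orthogonal to $c$, and $v=S^*Z^*y$ is orthogonal to $b$. Thus
\begin{equation}\label{pyth}
\|x\|_H^2=1+\|u\|_H^2\quad\mbox{and}\quad\|y\|_H^2=1+\|v\|_H^2.
\end{equation}
From $Z(I-SZ)^{-1}=(I-ZS)^{-1}Z$, we get $F(z)=\langle Zx,b\rangle=\langle c,Z^*y\rangle$. It follows that $U(1,Zx)=(F(z),x)$ and $U^*(1,Z^*y)=(\overline{F(z)},y)$. Comparing norms gives
\begin{equation}\label{norms}
1-|F(z)|^2=\sum_{j=1}^2(1-|z_j|^2)\|x_j\|_H^2=\sum_{j=1}^2(1-|z_j|^2)\|y_j\|_H^2.
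\end{equation}
Also, $\partial_j\big(Z(I-SZ)^{-1}\big)=(I-ZS)^{-1}\Pi_j(I-SZ)^{-1}$, and so
\begin{equation}\label{der}
\partial_jF(z)=\langle x_j,y_j\rangle\quad\mbox{and}\quad\partial_jF(0)=\langle c_j,b_j\rangle.
\end{equation}

Let $\tau$ be any real number. By \eqref{pyth} and \eqref{norms},
$$\tau-|F(z)|^2=\sum_{j=1}^2(\tau-|z_j|^2)\|x_j\|_H^2+(1-\tau)\|u\|_H^2,$$
and the same holds with $y,v$ in place of $x,u$. We add these two equations and use \eqref{der}. For all $\omega_1,\omega_2\in\T$, the result is
\begin{equation}\label{id}
\begin{split}
&2\Big(\tau-|F(z)|^2-\sum_{j=1}^2(\tau-|z_j|^2)\re\big(\omega_j\partial_jF(z)\big)\Big)\\
&\qquad=(1-\tau)\big(\|u\|_H^2+\|v\|_H^2\big)+\sum_{j=1}^2(\tau-|z_j|^2)\|\omega_jx_j-y_j\|_H^2.
\end{split}
\end{equation}

\begin{step}
We prove {\rm(i)}.
\end{step}

Take $\tau=T(r)$ and $J=\omega_1I_{H_1}\oplus\omega_2I_{H_2}$. Since $|z_j|\leq r$, the right hand side of \eqref{id} is at least
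$$R:=(1-\tau)\big(\|u\|_H^2+\|v\|_H^2\big)+(\tau-r^2)\|Jx-y\|_H^2.$$
Now $Jc-b=(Jx-y)-Ju+v$. The triangle inequality, the Cauchy-Schwarz inequality and \eqref{T} yield
$$\|Jc-b\|_H^2\leq\left(\frac{1}{\tau-r^2}+\frac{2}{1-\tau}\right)R=\frac{R}{r(1-r)^2}.$$
By \eqref{der}, the left hand side equals $2\big(1-\re\sum_j\omega_j\partial_jF(0)\big)$. This gives \eqref{SP1}.

\begin{step}
We prove {\rm(ii)}.
\end{step}

Put
$$a_1=\frac{1-|z_1|^2}{\kappa},\qquad\tau=|z_1|^2-a_1,\qquad a_2=|z_2|^2-\tau,\qquad d=1-\tau.$$
Then $0<a_1\leq a_2<d$, $d=(\kappa+1)a_1$ and $d-a_2=1-|z_2|^2$. In \eqref{id}, take $\omega_1=1$ and average over $\omega_2=\pm1$. We obtain
\begin{equation}\label{id2}
\begin{split}
&2\Big(|z_1|^2-|F(z)|^2-a_1\big(1-\re\partial_1F(z)\big)\Big)\\
&\quad=d\big(\|u\|_H^2+\|v\|_H^2\big)-a_1\|x_1-y_1\|_H^2-a_2\big(\|x_2\|_H^2+\|y_2\|_H^2\big).
\end{split}
\end{equation}
The number $M=d/(\kappa-1)+d^2/(d-a_2)$ satisfies
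$$\frac2d+\frac1M\leq\frac{\kappa+1}{d}=\frac1{a_1}\quad\mbox{and}\quad\frac1d+\frac1M\leq\frac1d+\frac{d-a_2}{d^2}\leq\frac1{a_2}.$$
Since $x_1-y_1=u_1-v_1+(c_1-b_1)$, $x_2=u_2+c_2$ and $y_2=v_2+b_2$, the Cauchy-Schwarz inequality now shows that
\begin{align*}
a_1\|x_1-y_1\|_H^2&\leq d\big(\|u_1\|_H^2+\|v_1\|_H^2\big)+M\|c_1-b_1\|_H^2,\\
a_2\|x_2\|_H^2&\leq d\|u_2\|_H^2+M\|c_2\|_H^2,\\
a_2\|y_2\|_H^2&\leq d\|v_2\|_H^2+M\|b_2\|_H^2.
\end{align*}
Therefore the right hand side of \eqref{id2} is at least
$$-M\big(\|c_1-b_1\|_H^2+\|c_2\|_H^2+\|b_2\|_H^2\big)=-2M\big(1-\re\partial_1F(0)\big).$$
Division by $2a_1$ gives \eqref{SP2}. \qed

\medskip

The next lemma is the well known outcome of slicing by discs (cf. \cite{Po}).

\begin{lem}\label{lem-H}
Let $h\in\M(\D^n)$ and $\|z\|=r\in(0,1)$. Then $\|h(z)-z\|\leq2r^2/(1-r)$, and
$$\re\frac{h_j(z)}{z_j}\geq\frac{1-r}{1+r}\quad\mbox{if }|z_j|=r.$$
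\end{lem}

\begin{proof}
If $|z_j|=r$, then $p(\lambda)=rh_j(\lambda z/r)/(\lambda z_j)$ is holomorphic on $\D$, with $p(0)=1$ and $\re p\geq0$. Hence $\re p(r)\geq(1-r)/(1+r)$ and $|p(r)-1|\leq2r/(1-r)$. This proves the second assertion, and also the first one for $z\in r\T^n$. The maximum principle extends the latter to the closed polydisc of radius $r$.
\end{proof}

\subsection*{The proof of Theorem \ref{thm-M}}
Let $\varphi_t$ solve \eqref{ode} for the time independent field $h$. By the Schwarz lemma, $\|\varphi_t(w)\|\leq\|w\|$. The integral form of \eqref{ode} then gives $\varphi_t(w)=w-th(w)+O(t^2)$ as $t\to0^+$, locally uniformly in $w$.

Let $e_j$ be the $j$-th coordinate vector, and define the slice
$$\iota(\lambda)=\lambda_1e_j+\frac{\lambda_2}{r}(z-z_je_j),\quad\lambda=(\lambda_1,\lambda_2)\in\D^2.$$
It maps $\D^2$ into $\D^n$, and it maps $\lambda^*=(z_j,r)$ to $z$. Let $F_t$ be the $j$-th component of $\varphi_t\circ\iota$, and let $g=h_j\circ\iota$. Then $F_t$ maps $\D^2$ into $\D$, and
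$$F_t(0)=0,\qquad\partial_1F_t(0)=e^{-t},\qquad\partial_2F_t(0)=0.$$
Moreover, $F_t(\lambda)=\lambda_1-tg(\lambda)+O(t^2)$ locally uniformly, so this expansion may be differentiated.

Apply \eqref{SP1} to $F_t$ at $\lambda^*$ with $\omega_1=1$. The terms of order zero in $t$ cancel. Dividing by $t$ and letting $t\to0^+$, we find that
\begin{align*}
&\Delta_j(z)\re\partial_1g(\lambda^*)+2\re\big(\overline{z}_jg(\lambda^*)\big)\\
&\qquad\geq r(1-r)^2-\big(T(r)-|\lambda_2^*|^2\big)\re\big(\omega_2\partial_2g(\lambda^*)\big).
\end{align*}
Here $g(\lambda^*)=h_j(z)$ and $\partial_1g(\lambda^*)=\partial_jh_j(z)$. Choosing $\omega_2$ with $\omega_2\partial_2g(\lambda^*)=-|\partial_2g(\lambda^*)|$, we get \eqref{M1}. If $n=2$, the same argument with $\iota(\lambda)=\lambda_1e_j+\lambda_2e_k$ and $\lambda^*=(z_j,z_k)$ gives \eqref{M2}. To obtain \eqref{M3}, return to the first slice, apply \eqref{SP2} to $F_t$ at $(z_j,r)$, divide by $t$ and let $t\to0^+$.

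For the sharpness of \eqref{M1}, take $h_k(w)=w_k(1-w_k)/(1+w_k)$ for all $k$, and $z_j=r$. The left hand side is then
$$r(1-r^2)\frac{1-2r-r^2}{(1+r)^2}+\frac{2r^2(1-r)}{1+r}=r(1-r)^2,$$
as required. \qed

\section{The distortion theorems}\label{sec4}

We fix some notation for this section. Given $f\in S^0(\D^n)$, let $h$ and $\varphi_t$ be as in Theorem \ref{ThC}. For a fixed $z\in\D^n\setminus\{0\}$, we write
$$w=w(t)=\varphi_t(z)\quad\mbox{and}\quad\rho=\rho(t)=\|w(t)\|.$$
Then $\rho>0$, and $\rho\to0$ as $t\to\infty$. When no argument is shown, $h_j$ and its derivatives are evaluated at $(w(t),t)$, while $\Delta_j$ and $W_j$ are evaluated at $w(t)$.

By Lemma \ref{lem-H}, the class $\M(\D^n)$ is locally uniformly bounded. Thus $w$ is locally Lipschitz, and the integral form of \eqref{ode} may be differentiated in $z$. This gives
\begin{equation}\label{var}
\frac{d}{dt}D\varphi_t(z)=-Dh(w,t)D\varphi_t(z)\quad\mbox{for a.e. }t,
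\end{equation}
and, by Liouville's formula,
\begin{equation}\label{liou}
\log|\det D\varphi_t(z)|=-\int_0^t\sum_{j=1}^n\re\partial_jh_j(w(s),s)\,ds.
\end{equation}
We shall also use an elementary fact. If $g$ is the maximum of finitely many locally Lipschitz functions $g_j$, then for a.e. $t$ we have $g'(t)=g_j'(t)$ for every $j$ with $g_j(t)=g(t)$. Indeed, $g-g_j$ has a minimum at such a point. Together with Lemma \ref{lem-H}, this shows that
\begin{equation}\label{rho}
\rho'\leq-\rho\,\frac{1-\rho}{1+\rho}\quad\mbox{for a.e. }t.
\end{equation}

\begin{lem}\label{lem-W}
Put
$$\varepsilon_j(t)=\frac{2\rho(1-\rho)}{(1+\rho)^2}\cdot\frac{\rho^2-|w_j|^2}{\Delta_j}\geq0.$$
Then, for a.e. $t$,
\begin{equation}\label{W1}
\frac{d}{dt}\log W_j\leq\re\partial_jh_j-1-\varepsilon_j.
\end{equation}
If $n=2$ and $k\neq j$, then for a.e. $t$ we also have
\begin{equation}\label{W2}
\frac{d}{dt}\log W_j\leq\re\partial_jh_j-1-\frac{\Delta_k}{\Delta_j}|\partial_kh_j|.
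\end{equation}
\end{lem}

\begin{proof}
Since $T'(\rho)=(1-\rho)(1+3\rho)$ and $(|w_j|^2)'=-2\re(\overline{w}_jh_j)$, we have
\begin{equation}\label{dW}
\frac{d}{dt}\log W_j=G_j\rho'-\frac{2\re(\overline{w}_jh_j)}{\Delta_j},
\end{equation}
where
$$G_j=\frac1\rho+\frac{4}{1-\rho^2}-\frac{(1-\rho)(1+3\rho)}{\Delta_j}.$$
From $\Delta_j\geq\rho(1-\rho^2)$, we get $G_j\geq2/(1-\rho)>0$. So we may insert \eqref{rho} and \eqref{M1} into \eqref{dW}, which yields
$$\frac{d}{dt}\log W_j\leq\re\partial_jh_j-\left(\rho\,\frac{1-\rho}{1+\rho}\,G_j+\frac{\rho(1-\rho)^2}{\Delta_j}\right).$$
The expression in parentheses equals
\begin{align*}
\frac{1-\rho}{1+\rho}+\frac{4\rho}{(1+\rho)^2}-\frac{2\rho^2(1-\rho)^2}{(1+\rho)\Delta_j}
&=1+\frac{2\rho(1-\rho)}{(1+\rho)^2}\left(1-\frac{\rho(1-\rho^2)}{\Delta_j}\right)\\
&=1+\varepsilon_j.
\end{align*}
This proves \eqref{W1}. Using \eqref{M2} instead of \eqref{M1}, and discarding $\varepsilon_j$, we get \eqref{W2}.
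\end{proof}

\subsection*{The proof of Theorem \ref{thm-det}}
The argument has three steps.

\begin{step}
We prove \eqref{det}.
\end{step}

Consider the positive, locally Lipschitz function
$$L(t)=e^{nt}|\det D\varphi_t(z)|\prod_{j=1}^nW_j(w(t)).$$
By \eqref{liou} and \eqref{W1},
\begin{equation}\label{L}
(\log L)'\leq-\sum_{j=1}^n\varepsilon_j\leq0\quad\mbox{for a.e. }t.
\end{equation}
We have $L(0)=\prod_jW_j(z)$. Since $e^t\varphi_t\to f$ locally uniformly, \eqref{W} shows that $L(t)\to|\det Df(z)|$ as $t\to\infty$. Hence \eqref{det} follows from \eqref{L} and \eqref{W}. The mapping \eqref{prod} is starlike and gives equality at $(r\overline{\alpha}_1,\ldots,r\overline{\alpha}_n)$ for every $r\in(0,1)$.

\begin{step}
Suppose that $f\in S^*(\D^n)$ gives equality in \eqref{c-det} at $z\neq0$, and take $h=(Df)^{-1}f$. We show that the coefficient of $z_j^2$ in $h_j$ has modulus $2$.
\end{step}

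In this case $L$ is constant and equal to $|\det Df(z)|$. By \eqref{L} and continuity, each $\varepsilon_j$ vanishes identically, which means that $w(t)\in\rho(t)\T^n$ for all $t$. Differentiating $f\circ\varphi_t=e^{-t}f$, we obtain
$$|\det Df(w)|=\frac{|\det Df(z)|}{e^{nt}|\det D\varphi_t(z)|}=\prod_{j=1}^nW_j(w)=K'(\rho)^n=1+4n\rho+O(\rho^2).$$
Let $q=(q_1,\ldots,q_n)$ be the quadratic term in the Taylor series of $h$. Since $Df\,h=f$, the quadratic term of $f$ is $-q$. Consequently,
$$|\det Df(w)|=1-\re\sum_{j=1}^n\partial_jq_j(w)+O(\rho^2).$$
If $\eta\in\T^n$ is a limit point of $w/\rho$ as $t\to\infty$, it follows that
$$-\re\sum_{j=1}^n\partial_jq_j(\eta)=4n.$$
Letting $r\to0$ in Lemma \ref{lem-H}, we see that $|q_j|\leq2$ on $\T^n$. Regard $q_j$ as a polynomial of degree at most two in the $j$-th variable, with the other variables fixed at the coordinates of $\eta$. Bernstein's inequality (see \cite[Chapter 14]{RS}) gives $|\partial_jq_j(\eta)|\leq4$, with equality only if this polynomial is $-2\alpha_jz_j^2$ for some $\alpha_j\in\T$. Equality must hold for every $j$, and the assertion follows.

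\begin{step}
We deduce that $f$ has the form \eqref{prod}.
\end{step}

Fix $j$. Let $z$ now be a variable point, let $z'$ denote its coordinates other than $z_j$, and write
$$h_j(z)=\sum_{k=0}^\infty c_k(z')z_j^k.$$
For $z'=0$, the function $h_j/z_j=1-2\alpha_jz_j+\cdots$ has nonnegative real part on $\D$. By the equality case of Carath\'eodory's lemma, it is $(1-\alpha_jz_j)/(1+\alpha_jz_j)$. Thus $c_0(0)=0$, $c_1(0)=1$ and $c_k(0)=2(-\alpha_j)^{k-1}$ for $k\geq2$.

For general $z'$ and $\|z'\|<s<1$, the function $\re(h_j/z_j)$ is nonnegative on the circle $|z_j|=s$, and its mean value there is $\re c_1(z')$. As in the coefficient lemmas of \cite{CH}, we bound its Fourier coefficients by its mean value. Letting $s\to1$, we get
\begin{equation}\label{coef}
|c_2+\overline{c_0}|\leq2\re c_1\quad\mbox{and}\quad|c_k|\leq2\re c_1\quad(k\geq3).
\end{equation}
The holomorphic function $2c_1-\overline{\alpha}_j^{\,2}c_3$ therefore has nonnegative real part. It vanishes at the origin, and so it vanishes identically. Now \eqref{coef} gives $|c_1|\leq\re c_1$. Hence $c_1$ is real valued, and $c_1\equiv1$.

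By \eqref{coef} again, the pluriharmonic functions $c_2+\overline{c_0}$ and $c_k$ $(k\geq3)$ attain their maximum modulus $2$ at the origin, so they are constant. As $c_0$ and $c_2$ are holomorphic, they are constant too. We conclude that $h_j(z)=z_j(1-\alpha_jz_j)/(1+\alpha_jz_j)$ on $\D^n$. This is the field of the mapping \eqref{prod}, and it determines $f$ by Theorem \ref{ThC}. \qed

\subsection*{The proof of Theorem \ref{thm-two}}
We may assume that $\xi\neq0$. Put $\eta(t)=D\varphi_t(z)\xi$, which never vanishes, and
$$N(t)=e^t\max_{j=1,2}W_j(w(t))|\eta_j(t)|.$$
This function is positive and locally Lipschitz. Let $j$ be an index at which the maximum is attained at time $t$, and let $k$ be the other index. Then
$$\frac{|\eta_k|}{|\eta_j|}\leq\frac{W_j}{W_k}=\frac{\Delta_k}{\Delta_j}.$$
For a.e. $t$, equation \eqref{var} therefore gives
$$\frac{d}{dt}\log|\eta_j|=-\re\partial_jh_j-\re\left(\frac{\eta_k}{\eta_j}\partial_kh_j\right)\leq-\re\partial_jh_j+\frac{\Delta_k}{\Delta_j}|\partial_kh_j|.$$
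Adding \eqref{W2}, we find that $(\log N)'\leq0$ almost everywhere. By \eqref{W},
$$\|Df(z)\xi\|=\lim_{t\to\infty}N(t)\leq N(0)=\max_{j=1,2}W_j(z)|\xi_j|,$$
and \eqref{two} follows. Equality in \eqref{c-norm} at a given point $z$ is attained by the mapping \eqref{prod} with $\alpha_jz_j=|z_j|$ for $j=1,2$. \qed

\medskip

The counterexample is built from the polynomial which Kaijser and Varopoulos used against von Neumann's inequality in three variables (see the addendum to \cite{Va}). Its norm is known, and we include the short verification.

\begin{lem}\label{lem-V}
The polynomial
$$V(z)=z_1^2+z_2^2+z_3^2-2z_1z_2-2z_2z_3-2z_1z_3$$
satisfies $|V(z)|\leq5\|z\|^2$ on $\C^3$.
\end{lem}

\begin{proof}
By homogeneity and the maximum principle, we may assume that $|z_1|=1$, $z_2=e^{i\theta}$ and $z_3=e^{-i\theta}$. Put $x=\re z_1$, $c=\cos\theta$ and $a=3-4c^2\in[-1,3]$. Then $V(z)/z_1=z_1-(1+a)\overline{z}_1-4c$, and therefore
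$$25-|V(z)|^2=9-a^2-8acx+4(1+a)x^2.$$
If $|a|\leq1$, this is nonnegative because $9-a^2\geq8$. If $a>1$, then $9-a^2=4(3+a)c^2$, and the right hand side is at least $4a(c-x)^2$.
\end{proof}

\subsection*{The proof of Theorem \ref{thm-three}}
For $z\in\D^n$, let $p(z)=V(z_1,z_2,z_3)/5$, and define
$$h_1(z)=\frac{(1-z_1)(z_1-p(z))}{1-p(z)},\qquad h_j(z)=z_j\quad(2\leq j\leq n).$$
By Lemma \ref{lem-V}, $|p(z)|\leq\|z\|^2$. So $h$ is holomorphic on $\D^n$ and normalized. If $|z_1|=\|z\|>0$, then $\beta=p(z)/z_1\in\D$, and
$$\frac{z_1}{h_1(z)}=\frac{1-z_1\beta}{(1-z_1)(1-\beta)}=\frac12\left(\frac{1+z_1}{1-z_1}+\frac{1+\beta}{1-\beta}\right)$$
has positive real part. Hence $h\in\M(\D^n)$.

Let $f\in S^*(\D^n)$ be the mapping associated with $h$ by Theorem \ref{ThC}. Then $f_j(z)=z_j$ for $j\geq2$. Comparing the quadratic terms in $Df\,h=f$, we get
$$f_1(z)=z_1+z_1^2+p(z)+O(\|z\|^3).$$
For $j\leq3$, we have $\partial_jV=4z_j-2(z_1+z_2+z_3)$, and so $\partial_jp(r\zeta)=4r\zeta_j/5$. It follows that
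$$\sum_{k=1}^n|\partial_kf_1(r\zeta)|=\left(1+2r+\frac{4r}5\right)+\frac{4r}5+\frac{4r}5+O(r^2).$$
This proves \eqref{three}. Since $K'(r)=1+4r+O(r^2)$, the inequality \eqref{c-norm} fails at $r\zeta$ for small $r>0$.

Now let $r\in(0,1)$ be arbitrary. For $s>0$, let $\psi_s$ be the mapping with components $\zeta_jK^{-1}\big(e^{-s}K(\overline{\zeta}_jz_j)\big)$. It solves \eqref{ode} for the field of the mapping \eqref{prod} with $\alpha_j=\overline{\zeta}_j$. Using that field up to time $s$ and the field $h$ afterwards, we see that
$$g=e^sf\circ\psi_s\in S^0(\D^n).$$
Put $r_s=K^{-1}(e^{-s}K(r))$. Then $\psi_s(r\zeta)=r_s\zeta$ and $D\psi_s(r\zeta)=e^{-s}K'(r)K'(r_s)^{-1}I$. Therefore
$$\frac{\|Dg(r\zeta)\|}{K'(r)}=\frac{\|Df(r_s\zeta)\|}{K'(r_s)}.$$
Since $r_s\to0$ as $s\to\infty$, this ratio exceeds $1$ for large $s$. \qed

\subsection*{The proof of Theorem \ref{thm-low}}
Since $S^*(\D^n)\subset S^0(\D^n)$, it is enough to give a lower bound in the larger class and an example in the smaller one.

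\begin{step}
We prove that $\liminf_{r\to1^-}(1-r)\log m(r)\geq-4(n-1)$.
\end{step}

Let $f\in S^0(\D^n)$, $\|z\|=r>1/2$ and $\kappa>1$. By \eqref{liou},
\begin{equation}\label{int}
-\log|\det Df(z)|=\int_0^\infty\sum_{j=1}^n(\re\partial_jh_j-1)\,dt.
\end{equation}
By \eqref{rho}, there is a unique $t_0$ with $\rho(t_0)=1/2$, and $\rho'\leq-\rho/3$ for a.e. $t\geq t_0$. For these $t$, Lemma \ref{lem-H} bounds $h(\cdot,t)-\mathrm{id}$ by $18\rho^2$ on the polydisc of radius $3\rho/2$. Cauchy's estimate gives $|\partial_jh_j-1|\leq36\rho$. So the interval $[t_0,\infty)$ contributes at most $54n$ to \eqref{int}.

On $[0,t_0]$ we sum \eqref{M3} over $j$. The quotient $(1-|w_j|^2)/(1-\rho^2)$ equals $1$ for at least one index, and is at most $1/(1-\rho^2)$ for the others. Hence, almost everywhere,
$$\sum_{j=1}^n\re\partial_jh_j\leq\kappa\frac{d}{dt}\sum_{j=1}^n\log(1-|w_j|^2)+C_1+\frac{(\kappa+1)^2}{\kappa}\,\frac{n-1}{1-\rho^2},$$
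where $C_1$ depends only on $n$ and $\kappa$. The integral of the first term over $[0,t_0]$ is at most $-\kappa n\log(1-r^2)$. For the other two terms, \eqref{rho} gives
$$t_0\leq\int_{1/2}^r\frac{1+s}{s(1-s)}\,ds\leq2\log\frac1{1-r}$$
and
$$\int_0^{t_0}\frac{dt}{1-\rho^2}\leq\int_{1/2}^r\frac{ds}{s(1-s)^2}\leq\frac1{1-r}+\log\frac1{1-r}.$$
Thus there is a constant $C_2$, depending only on $n$ and $\kappa$, such that
$$-\log|\det Df(z)|\leq\frac{(\kappa+1)^2}{\kappa}\,\frac{n-1}{1-r}+C_2\log\frac1{1-r}.$$
The assertion follows on letting first $r\to1^-$ and then $\kappa\to1^+$.

\begin{step}
We prove that $\limsup_{r\to1^-}(1-r)\log m(r)\leq-4(n-1)$.
\end{step}

Put
$$\Phi(\lambda)=\frac{1}{(1-\lambda)^2}\exp\left(-\frac{4\lambda}{1-\lambda}\right),\quad\lambda\in\D,$$
and
$$f(z)=\big(z_1\Phi(z_n),\ldots,z_{n-1}\Phi(z_n),K(z_n)\big).$$
This mapping is normalized, and $\det Df(z)=\Phi(z_n)^{n-1}K'(z_n)\neq0$. Since $\Phi'(\lambda)/\Phi(\lambda)=-2(1+\lambda)/(1-\lambda)^2$, we have $Df\,h=f$ with
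$$h_j(z)=z_j\frac{1+z_n}{1-z_n}\quad(j<n),\qquad h_n(z)=z_n\frac{1-z_n}{1+z_n}.$$
Clearly $h\in\M(\D^n)$, so $f$ is starlike by Theorem \ref{ThC}. Consequently,
$$(1-r)\log m(r)\leq(1-r)\log\big(\Phi(r)^{n-1}K'(r)\big),$$
and the right hand side tends to $-4(n-1)$ as $r\to1^-$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, On the representation of certain holomorphic functions defined on a polydisc, in: \emph{Topics in Operator Theory: Ernst D. Hellinger Memorial Volume}, Oper. Theory Adv. Appl. 48, Birkh\"auser, Basel, 1990, 47--66.

\bibitem{BT} J. A. Ball and T. T. Trent, Unitary colligations, reproducing kernel Hilbert spaces, and Nevanlinna-Pick interpolation in several variables, \emph{J. Funct. Anal.} \textbf{157} (1998), 1--61.

\bibitem{BFG} R. W. Barnard, C. H. FitzGerald and S. Gong, The growth and $1/4$-theorems for starlike mappings in $\C^n$, \emph{Pacific J. Math.} \textbf{150} (1991), 13--22.

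\bibitem{BR} F. Bracci and O. Roth, Support points and the Bieberbach conjecture in higher dimension, arXiv:1603.01532.

\bibitem{Ca} H. Cartan, Sur la possibilit\'e d'\'etendre aux fonctions de plusieurs variables complexes la th\'eorie des fonctions univalentes, note in: P. Montel, \emph{Le\c{c}ons sur les fonctions univalentes ou multivalentes}, Gauthier-Villars, Paris, 1933.

\bibitem{CH} Sh. Chen and H. Hamada, Some sharp Schwarz-Pick type estimates and their applications of harmonic and pluriharmonic functions, \emph{J. Funct. Anal.} \textbf{282} (2022), 109254.

\bibitem{Go} S. Gong, \emph{Convex and Starlike Mappings in Several Complex Variables}, Kluwer, Dordrecht, 1998.

\bibitem{GHK} I. Graham, H. Hamada and G. Kohr, Parametric representation of univalent mappings in several complex variables, \emph{Canad. J. Math.} \textbf{54} (2002), 324--351.

\bibitem{GK} I. Graham and G. Kohr, \emph{Geometric Function Theory in One and Higher Dimensions}, Marcel Dekker, New York, 2003.

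\bibitem{Kn} G. Knese, A Schwarz lemma on the polydisk, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 2759--2768.

\bibitem{LWL} T. Liu, J. Wang and J. Lu, Distortion theorems of starlike mappings in several complex variables, \emph{Taiwanese J. Math.} \textbf{15} (2011), 2601--2608.

\bibitem{LL} X. Liu and T. Liu, On the sharp distortion theorems for a subclass of starlike mappings in several complex variables, \emph{Taiwanese J. Math.} \textbf{19} (2015), 363--379.

\bibitem{PS} J. A. Pfaltzgraff and T. J. Suffridge, An extension theorem and linear invariant families generated by starlike maps, \emph{Ann. Univ. Mariae Curie-Sk\l odowska Sect. A} \textbf{53} (1999), 193--207.

\bibitem{Po} T. Poreda, On the univalent holomorphic maps of the unit polydisc in $\C^n$ which have the parametric representation, I and II, \emph{Ann. Univ. Mariae Curie-Sk\l odowska Sect. A} \textbf{41} (1987), 105--121.

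\bibitem{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, Oxford, 2002.

\bibitem{Sch} S. Schlei{\ss}inger, On the parametric representation of univalent functions on the polydisc, arXiv:1706.09784.

\bibitem{Su} T. J. Suffridge, The principle of subordination applied to functions of several variables, \emph{Pacific J. Math.} \textbf{33} (1970), 241--248.

\bibitem{Va} N. Th. Varopoulos, On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory, \emph{J. Funct. Anal.} \textbf{16} (1974), 83--100.

\end{thebibliography}

\end{document}
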